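\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\overline{m}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Adv}{Adv}
\DeclareMathOperator{\tr}{tr}

\title{The Sharp Tradeoff for Strong Refutation of Random Ordering CSPs}
\author{Claude}
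\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a random ordering CSP whose predicate has coordinate degree $d\ge 3$ can be $\eps$-refuted in time $n^{O(\ell)}$ once it has a large constant times
\[
\frac{n}{\eps^2}\Big(\frac n\ell\Big)^{d/2-1}\log^{2s}\big(2+\min\{1/\eps,\,n/\ell,\,\ell\}\big)
\]
clauses, for every $\eps$ and $\ell$. Here $s\in[1,d/2]$ is a matching number attached to the predicate. For $d=2$ the same holds with $\ell$ omitted from the minimum. This removes the factor of about $\log^{2d-1}n$ in a theorem of Yu. We also prove low coordinate degree lower bounds that match up to a constant factor, including the remaining logarithm. In particular, polynomial time needs only $O(n^{d/2}/\eps^2)$ clauses when $d\ge3$, while for maximum acyclic subgraph the threshold is $\Theta(n\log^2(1/\eps)/\eps^2)$ under the Low Degree Conjecture.
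\end{abstract}

\section{Introduction}

In a random constraint satisfaction problem (CSP) with many more clauses than variables, no assignment does much better than a random one. Proving this for a given instance appears to be hard. The strong refutation problem asks how many clauses are needed before an algorithm can certify that the advantage over a random assignment is at most $\eps$.

\paragraph{CSP Refutation.}
Random $k$-XOR can be strongly refuted in polynomial time with about $n^{k/2}$ clauses \cite{AOW,dT}, and in time $n^{O(\ell)}$ with about $n(n/\ell)^{k/2-1}$ clauses \cite{RRS}. Kikuchi matrices \cite{WEM,GKM,HKM} give a spectral proof of this tradeoff, and Chan, d'Orsi and Xu \cite{CdX} extended it to CSPs without literals. These tradeoffs all lose powers of $\log n$. Schmidhuber and Hastings \cite{SH} recently removed the loss for XOR and for Boolean predicates with random literals. Their result requires $\ell\log n\le n^{1-\Omega(1)}$ and, at odd arity, $\ell/n=O(\eps^{12})$.

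\paragraph{Ordering CSPs.}
In an ordering CSP (OCSP), an assignment is a linear order of the variables. Maximum acyclic subgraph and betweenness are the standard examples. Yu \cite{Yu} proved that a random OCSP with a predicate of coordinate degree $d$ can be $\eps$-refuted in time $n^{O(\ell)}$ with
\begin{equation}\label{eq:yu}
O\Big(\frac n{\eps^2}\Big(\frac n\ell\Big)^{d/2-1}\log^{e}n\Big)\ \text{ clauses},\qquad
e=\begin{cases}2d-1& d\text{ even},\\ 2d-3/2& d\text{ odd}.\end{cases}
\end{equation}
For constant $\eps$, the same paper lowers $e$ to $1$, with constants that depend on $\eps$. Arvanitakis, Chatziafratis, Luo and Makarychev \cite{ACLM} also give strong refutations of ordering CSPs, through spectral estimates in the style of \cite{AOW} that carry powers of $\log n$.

\paragraph{Statistical-to-Computational Gaps.}
Using the low-degree method \cite{Hop,Kun}, Yu gave evidence that refutation is hard for degree $D$ with $o(n\eps^{-2}(n/D)^{d/2-1})$ clauses. The gap between this bound and \eqref{eq:yu} has two sources. One is the norm bound for Kikuchi matrices. The other is the cost of writing a linear order in terms of Boolean variables, which is familiar from tournaments. In a random tournament, the best order agrees with $\frac12\binom n2+\Theta(n^{3/2})$ arcs \cite{Spencer,dlV}. The spectral argument by dyadic decomposition \cite[Section 9.1]{AS} certifies only $\frac12\binom n2+O(n^{3/2}\log n)$.

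\subsection{Our Contribution}

\begin{question}
Can the logarithmic factors in \eqref{eq:yu} be removed? If not, what is the right factor?
\end{question}

We replace $\log^e n$ by the factor stated in the abstract (Theorem~\ref{thm:main}). It is bounded when $\eps$ is constant, and also in polynomial time when $d\ge3$. We then show that, in the low-degree framework, this factor is necessary for every predicate and every choice of parameters (Theorems~\ref{thm:lower} and~\ref{thm:two}). For tournaments, the result says that the extra $\log n$ above is a computational barrier under the Low Degree Conjecture.

The algorithm expands the predicate in products of pairwise comparisons and splits each comparison into dyadic scales, as in \cite{AS,Yu}. The main new point is that a fine scale is cheap whenever it forces \emph{three} variables to be close. So only disjoint comparisons cost a logarithm each, which explains the matching number. For the lower bound, we plant a signal at many scales on each edge of a matching.

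Our norm bound uses the normalization of \cite{HKM} and the closed walk count of \cite{SH}. For odd order we add a truncation and a reweighting that allow every $\eps$.

\section{Preliminaries}

\subsection{Notations}

The arity $k$ and the predicate $P$ are fixed. The notations $\lesssim$, $\asymp$ and $O(\cdot)$ hide constants depending only on them. All other parameters may depend on $n$, which is large, and ``w.h.p.'' means with probability $1-o(1)$. We write $\|\cdot\|$ for the Euclidean or spectral norm, and $\|X\|_{\infty\to1}=\max_{u,v\in\{\pm1\}^n}u^\top Xv$.

\subsection{Probability Tools}

Bernstein's inequality says that a sum of independent centered variables, each bounded by $B$ and with total variance at most $V$, exceeds $\sqrt{2Vu}+Bu$ with probability at most $e^{-u}$. We also use McDiarmid's inequality and the following two results.

\begin{theorem}[Grothendieck Inequality {\cite{AN}}]\label{thm:groth}
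A number between $\|X\|_{\infty\to1}$ and $2\|X\|_{\infty\to1}$ can be computed in polynomial time.
\end{theorem}

\begin{theorem}[Reverse Hypercontractivity {\cite[Section 1]{MOS}}]\label{thm:rhc}
Let $X$ be drawn from a finite product space. Obtain $Y$ from $X$ by resampling each coordinate independently with probability $3/4$. If $A$ and $B$ both have measure at least $\zeta$, then $\Pr(X\in A,\,Y\in B)\ge\zeta^4$.
\end{theorem}

\subsection{Strong Refutation of Random OCSP}

An \emph{ordering predicate} is a $\{0,1\}$-valued function $P$ of $k$ distinct reals that depends only on their order. We assume that $P$ is not constant, and write $\avg(P)$ for its mean over the $k!$ orders. An assignment is a vector $x\in\RR^n$ with distinct entries. A \emph{clause} is a tuple $C\in[n]^k$ with distinct entries, and $x$ satisfies it if $P(x_C)=1$, where $x_C=(x_{C_1},\dots,x_{C_k})$. For a set $\sI$ of clauses, $\val(\sI;x)$ is the fraction satisfied by $x$, and $\val(\sI)=\max_x\val(\sI;x)$.

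\begin{definition}[$p$-Random OCSP {\cite{Yu}}]
Each $k$-subset of $[n]$ is selected independently with probability $p$, and a uniformly random ordering of each selected set becomes a clause. We write $\QQ$ for this distribution and $\om=p\binom nk$.
\end{definition}

An algorithm \emph{certifies} a statement about its input if it accepts w.h.p.\ and never accepts when the statement is false. An \emph{$\eps$-refutation} certifies $\val(\sI)\le\avg(P)+\eps$. Our algorithms compute certain counts and norms, to within a factor of two, and accept if these obey the bounds that we show to hold w.h.p.

\subsection{Coordinate Degree and Matching Number}

For a graph $E\subseteq\binom{[k]}2$, let $V(E)$ be its set of non-isolated vertices and $\nu(E)$ the size of its largest matching. Its \emph{monomial} is
\[
\chi_E(x)=\prod_{\{a,a'\}\in E,\ a<a'}\sgn(x_{a'}-x_a).
\]
The monomials span all functions of the order. By \cite[Proposition 4.2]{Yu}, the \emph{coordinate degree} $d\ge2$ of $P$ is the least integer such that $P$ is a linear combination of monomials with $|V(E)|\le d$.

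\begin{definition}[Matching Number]\label{def:s}
The matching number $s$ of $P$ is the least integer such that $P$ is a linear combination of monomials $\chi_E$, each having either $|V(E)|<d$, or $|V(E)|=d$ and $\nu(E)\le s$.
\end{definition}

Clearly $1\le s\le d/2$. The pair $(d,s)$ is $(2,1)$ for maximum acyclic subgraph, $(3,1)$ for betweenness, and $(k,\lfloor k/2\rfloor)$ for $x_1<\dots<x_k$. Section~\ref{sec:basis} shows how to compute it in general.

\subsection{Average-Case Complexity}

For distributions $\PP,\QQ$ on a product space, $\Adv_{\le D}(\PP,\QQ)$ is the maximum of $\EE_\PP f$ over all $f$ with $\EE_\QQ f^2\le1$ that are sums of functions of at most $D$ coordinates. For us a coordinate is a $k$-set, and its value is the clause on that set or the absence of one. A test achieves \emph{strong detection} if both of its error probabilities are $o(1)$.

The Low Degree Conjecture, in the form used in \cite[Conjecture 5.3]{Yu}, concerns natural testing problems with a product null distribution $\QQ$. It predicts that $\Adv_{\le D}=O(1)$ rules out strong detection in time $\exp(D/\mathrm{polylog})$, where the logarithm is that of the input size. It is a heuristic, and its most general formal versions are false \cite{BHJK,Mao}. Our theorems do not assume it; we use it only to interpret them. We will need the following formula.

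\begin{theorem}[{\cite[Theorem 4.4]{Kun}}]\label{thm:lvm}
Let $\QQ=\bigotimes_S\QQ_S$ and $\PP=\EE_x\bigotimes_S\PP_{S,x}$ be distributions on a finite product space, with likelihood ratios $L_{S,x}=d\PP_{S,x}/d\QQ_S$. For independent copies $x,x'$ of the latent variable,
\[
\Adv_{\le D}(\PP,\QQ)^2=\sum_{|\mathcal T|\le D}\EE_{x,x'}\prod_{S\in\mathcal T}\EE_{\QQ_S}\big[(L_{S,x}-1)(L_{S,x'}-1)\big].
\]
\end{theorem}

\section{Main Results}

Let $P$ have coordinate degree $d$ and matching number $s$. For $1\le\ell\le n$ and $0<\eps<1$, define
\[
m^*(\ell,\eps)=\frac n{\eps^2}\Big(\frac n\ell\Big)^{d/2-1}L^{2s},\qquad
L=\begin{cases}\log(2+\min\{1/\eps,\ n/\ell,\ \ell\})& d\ge3,\\ \log(2+\min\{1/\eps,\ n/\ell\})& d=2.\end{cases}
\]

\subsection{Algorithms for Refutation}

\begin{theorem}[Refuting OCSP]\label{thm:main}
There is a constant $C_0=C_0(P)$ such that the following holds for all $\eps\in(0,1)$ and all integers $1\le\ell\le n$. If $\om\ge C_0\,m^*(\ell,\eps)$, then a deterministic algorithm running in time $n^{O(\ell)}$ certifies, for a $p$-random instance $\sI$, that $|\val(\sI;x)-\avg(P)|\le\eps$ for all $x$.
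\end{theorem}

\begin{remark}
Since $L^{2s}\lesssim\log^dn$, this improves \eqref{eq:yu} in every regime. For constant $\eps$ it needs $O_\eps(n(n/\ell)^{d/2-1})$ clauses. For $d\ge3$ and $\ell=1$ it needs $O(n^{d/2}/\eps^2)$ clauses, however small $\eps$ is.
\end{remark}

\subsection{Lower Bound for Refutation}

\begin{theorem}[Hardness of Refuting OCSP]\label{thm:lower}
For each $0<\eta\le1/(2k)$ there is $c=c(P,\eta)>0$ such that the following holds. Let $0<\eps\le c$ and $1\le D\le n$, with $D\ge\sqrt n$ if $d=2$. Suppose that
\[
\sqrt n/\eps^2\le\om\le c\,m^*(D,\eps),\qquad\text{and put }K=\big\lfloor\min\{1/\eps,\ n/D,\ D\}^\eta\big\rfloor .
\]
Then there is a distribution $\PP$ on instances, invariant under relabeling the variables, such that $\val(\sI)>\avg(P)+\eps$ w.h.p.\ under $\PP$, and
\[
\Adv_{\le D}(\PP,\QQ)^2\le\begin{cases}2& d\ge3,\\ 2e^{K^2}& d=2.\end{cases}
\]
\end{theorem}

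Any $\eps$-refutation algorithm achieves strong detection between $\PP$ and $\QQ$. So this is a low-degree lower bound when $d\ge3$, and when $d=2$ and $\eps$ is constant. Note that $c$ does not depend on $\eps$. Densities below $\sqrt n/\eps^2$ are treated in \cite[Theorem 3.5]{Yu}. The case $d=2$, $\eps\to0$ needs a different testing problem.

\begin{theorem}[Hardness at Coordinate Degree Two]\label{thm:two}
In the setting of Theorem~\ref{thm:lower}, let $d=2$ and $N=\lceil ne^{K^2}\rceil$. Let $\PP'$ be the law of $N$ independent instances, of which a uniformly random one is drawn from $\PP$ and the others from $\QQ$. Then $\Adv_{\le D}(\PP',\QQ^{\otimes N})=1+o(1)$. Moreover, an $\eps$-refutation algorithm running in time $T$ yields strong detection between $\PP'$ and $\QQ^{\otimes N}$ in time $N^{10}(T+n^{O(1)})$.
\end{theorem}

\begin{remark}
For $d=2$, take $D=\lceil\sqrt n\rceil$, so that $m^*(D,\eps)\asymp m^*(1,\eps)$ and $\log N=O(n^\eta)$. A polynomial-time refutation would give a test running in time $\exp(O(n^\eta))$. For small $\eta$, this contradicts the Low Degree Conjecture for the pair $(\PP',\QQ^{\otimes N})$. The polynomial-time threshold is then $\Theta(n\log^2(1/\eps)/\eps^2)$. Taking $k=2$ and $p=1$, the best certifiable bound for random tournaments is $\frac12\binom n2+\Theta(n^{3/2}\log n)$.

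For $d\ge3$, the two bounds match when the level $\ell$ is identified with the degree $D$, as in \cite{Yu,SH}. The conjecture converts degree into time only up to a polylogarithmic factor in the exponent. We therefore do not claim that the exponent of the running time is optimal up to a constant.
\end{remark}

\section{Refutation of OCSP}

\subsection{Reduction to Signed Instances}

\begin{definition}[Signed Instance]
A \emph{signed instance of mass $M$} is a random set of clauses $\sH$, together with uniform signs $(b_C)_{C\in\sH}$ that are independent given $\sH$. Each $k$-set contributes at most one of its orderings to $\sH$, independently of the other $k$-sets. Each tuple belongs to $\sH$ with a known probability that is at most $q:=M/n^k$.
\end{definition}

This class is closed under permuting the $k$ positions. Sums over $C$ in this section range over $\sH$ unless stated otherwise.

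\begin{lemma}\label{lem:signed}
From a $p$-random instance $\sI$ one can construct $O(1)$ signed instances of mass $M\asymp\om$ such that, for all $x$,
\[
|\sI|\cdot|\val(\sI;x)-\avg(P)|\le2k\max_{\sH}\Big|\sum_{C}b_CP(x_C)\Big|.
\]
\end{lemma}

\begin{proof}
For a permutation $\pi$ of $[k]$, let $C\pi$ be the tuple $C$ with its positions permuted by $\pi$. Then $|\sI|(\val(\sI;x)-\avg(P))$ is the average over $\pi$ of $\sum_{C\in\sI}(P(x_C)-P(x_{C\pi}))$. Write $\pi$ as a product of at most $k$ transpositions and telescope. Each term has the form $\sum_{C\in\sI'}(P(x_C)-P(x_{C\rho}))$, where $\sI'$ is $p$-random and $\rho=(a\ a')$ is a transposition.

Let $\tilde C$ be the one of $C,C\rho$ that satisfies $\tilde C_a<\tilde C_{a'}$. Give it the sign $b=1$ if $\tilde C=C$, and $b=-1$ otherwise. The signs are uniform and independent of the tuples $\tilde C$, and the term equals $\sum bP(x_{\tilde C})-\sum bP(x_{\tilde C\rho})$. Both sums come from signed instances with $q=2p/k!$.
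\end{proof}

We also need some unsigned counts. For positions $a\ne a'$, let $G$ be the $n\times n$ matrix with entries $G(u,v)=|\{C\in\sH:C_a=u,\ C_{a'}=v\}|$.

\begin{lemma}\label{lem:counts}
If $M\ge n$, then the following can be certified in polynomial time.
\begin{enumerate}
\item[(i)] $\one_W^\top G\one_{W'}\lesssim M|W||W'|/n^2+\sqrt{nM}$ for all $W,W'\subseteq[n]$. In particular, $|\sH|\lesssim M$.
\item[(ii)] $\sum_W\one_W^\top G\one_W\lesssim\delta M+\sqrt{nM}$ for every partition of $[n]$ into parts $W$ of size at most $2\delta n$.
\item[(iii)] If $M/n\to\infty$, then $\|G\one_W\|^2\lesssim\frac{M^2}n\big((|W|/n)^2+(n/M)^{1/4}\big)$ for all $W\subseteq[n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The entries of $\EE G$ are at most $M/n^2$. Put $X=G-\EE G$. Bernstein's inequality and a union bound over $4^n$ pairs of sign vectors give $\|X\|_{\infty\to1}\lesssim\sqrt{nM}$ w.h.p. Theorem~\ref{thm:groth} certifies this, and (i) follows. For (ii), note that $\sum_W\one_W^\top X\one_W=\EE_\omega\,\omega^\top X\omega$, where $\omega$ assigns an independent random sign to each part.

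For (iii), let $X_u$ be the $\ell_1$ norm of row $u$ of $X$. It is at most $M/n$ plus a sum of independent indicators with total mean at most $M/n$, so $\EE X_u^4\lesssim(M/n)^4$. By Markov's inequality, $\sum_uX_u^4\le n(M/n)^{17/4}$ w.h.p. H\"older's inequality now gives
\[
\|X\one_W\|^2\le\|X\one_W\|_1^{2/3}\Big(\sum_uX_u^4\Big)^{1/3}\lesssim n(M/n)^{7/4}.\qedhere
\]
\end{proof}

\subsection{Kikuchi Method}

Fix an order $2\le t\le k$ and a level $\ell$. Define $r$, $y$ and $\Delta$ by
\begin{equation}\label{eq:Delta}
r=\lfloor t/2\rfloor,\qquad y=\ell/n,\qquad M=\Delta\,n\,(n/\ell)^{t/2-1}.
\end{equation}
Throughout this subsection we assume $\Delta\ge1$ and $y\to0$.

\subsubsection{Kikuchi Matrix}

A \emph{row} is a tuple $S=(S_1,\dots,S_{2r})$ of subsets of $[n]$ with $|S_a|=\ell$ for $a\le r$ and $|S_a|=\ell-1$ for $a>r$. A \emph{column} is such a tuple with the two sizes exchanged. For $C\in[n]^k$, a row $S$ and a column $T$, set $A_C(S,T)=1$ if
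\[
S_a=T_a\sqcup\{C_a\}\ \text{ for }a\le r\qquad\text{and}\qquad T_a=S_a\sqcup\{C_a\}\ \text{ for }r<a\le2r,
\]
and $A_C(S,T)=0$ otherwise. Each row and each column of $A_C$ has at most one nonzero entry.

We say that $C$ is \emph{available} at a row or column $S$ if $C_a\in S_a$ whenever $|S_a|=\ell$. Let $\deg(S)$ count the clauses of $\sH$ available at $S$, and let $\deg_z(S)$ count those among them with $C_t=z$. For even $t$, the number of available tuples times $q$ is $My^r=\Delta\ell$. For odd $t$, the number of available tuples with a given $t$-th entry, times $q$, is
\[
\mu:=My^r/n=\Delta\sqrt y,\qquad\text{so that }n\mu^2=\Delta^2\ell .
\]

\begin{definition}[Kikuchi Matrix]
For even $t$, put
\[
H=\sum_Cb_CA_C,\qquad\Gamma(S)=\Delta\ell+\deg(S).
\]
For odd $t$, let $\tau=\lceil4+\Delta y^{1/8}\rceil$. Obtain $\tilde A_C$ from $A_C$ by zeroing every row and column $S$ with $\deg_{C_t}(S)>\tau$, and put
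\[
H=\sum_{C\ne C':\ C_t=C'_t}b_Cb_{C'}\,\tilde A_C\otimes\tilde A_{C'},\qquad\Gamma(S,S')=\Delta^2\ell+\sum_z\deg_z(S)\deg_z(S').
\]
We view $\Gamma$ as a diagonal matrix on either side of $H$, and write $\|v\|_\Gamma^2=v^\top\Gamma v$.
\end{definition}

\begin{theorem}[Norm Bound]\label{thm:norm}
W.h.p., $\|\Gamma^{-1/2}H\Gamma^{-1/2}\|$ is $O(\Delta^{-1/2})$ for even $t$ and $O(\Delta^{-1})$ for odd $t$.
\end{theorem}

The even case below is the argument of \cite{SH}, adapted to our matrices and to the range $\ell=o(n)$.

\begin{proof}
Let $X=\Gamma^{-1/2}H\Gamma^{-1/2}$ and $h=\lceil\ell\log(1/y)\rceil$. Then $h\to\infty$ and $h=o(n)$, and $X$ has at most $(e/y)^{4r\ell}=e^{O(h)}$ rows. By Markov's inequality, it suffices to bound $\EE\tr(XX^\top)^h$ by $e^{O(h)}\Delta^{-h}$ for even $t$ and by $e^{O(h)}\Delta^{-2h}$ for odd $t$.

\emph{Walks.} Expand the trace over closed walks of $2h$ steps. For even $t$, a step is determined by a tuple available at the current row or column. For odd $t$ there are two current rows or columns, and a step is determined by two distinct tuples with the same $t$-th entry, one available at each. After averaging over the signs, only walks that use every tuple an even number of times remain.

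Call a tuple \emph{old} if an earlier step used it, and \emph{new} otherwise. Call it \emph{open} if it has been used an odd number of times so far. A step that uses an old tuple \emph{closes} it if it was open, and \emph{reopens} it if not. A remaining walk has exactly $h$ closings for even $t$, and $2h$ closings for odd $t$.

A given set of $j$ tuples lies in $\sH$ with probability at most $q^j$. When all tuples of the walk lie in $\sH$, the value of $\Gamma$ at the start of step $i$ is at least the value $\Gamma_i$ obtained by counting only old tuples. So the walk contributes at most the product of the step weights
\[
q^{\#\{\text{new tuples in step }i\}}/\Gamma_i .
\]
For odd $t$, we may also discard a step with $t$-th entry $z$ if more than $\tau$ old tuples with that entry are available at one of the two current rows or columns.

\emph{Choices for a closing.} Form a bipartite multigraph $\mathcal G$ on two copies of $[n]$, with an edge $(C_1,C_{r+1})$ for each distinct tuple used so far. The \emph{target} of a new tuple is $C_{r+1}$ if we step from a row, and $C_1$ if we step from a column. Add new tuples to $\mathcal G$ one at a time, and call one a \emph{coincidence} if its target already meets an edge. If $\xi_i$ coincidences occur before step $i$, then the cycle rank of $\mathcal G$ is at most $\xi_i$.

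Using a tuple changes the set $S_1\sqcup S_{r+1}$ by the symmetric difference with its edge. So, in the subgraph of open edges, every vertex of odd degree lies in one of the initial or current sets $S_1\sqcup S_{r+1}$. Hence this subgraph has at most $8\ell$ leaves. The sum of $(\text{degree}-2)$ over its non-isolated vertices is at most $2\xi_i$, so the sum of the positive terms is at most $8\ell+2\xi_i$. The edges of the tuples available at a given row or column all meet a fixed set of $\ell$ vertices. Therefore
\begin{equation}\label{eq:close}
\text{at most }10\ell+2\xi_i\text{ open tuples are available at a current row or column.}
\end{equation}

\emph{Reweighting.} Let $\Theta=e^{2h/(5\ell)}\le y^{-4/5}$. Multiply the weight of step $i$ by $\Theta$ for each coincidence in it, and by $\Delta$ for each closing in it. If it contains a closing, also divide its weight by $1+\xi_i/(5\ell)$. In a walk with $\xi$ coincidences, the divisors have product at most $e^{2h\xi/(5\ell)}=\Theta^\xi$. So the weight of the walk grows by a factor of at least $\Delta^h$ for even $t$, and at least $\Delta^{2h}$ for odd $t$. It remains to show that, given the past, the modified weights of all possible next steps sum to $O(1)$.

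At most $4h$ of the $n$ possible targets give a coincidence, and $4h\Theta/n\le8y^{1/5}\log(1/y)\le1$. So the factors $\Theta$ at most double any sum over a new tuple.

\emph{Even $t$.} New tuples contribute at most $2\Delta\ell/\Gamma_i\le2$. Reopenings contribute at most $1$, by the definition of $\Gamma_i$. Closings contribute at most $10$, by \eqref{eq:close}.

\emph{Odd $t$.} We reweight once more. Let $o_z$ be the number of open tuples with $t$-th entry $z$. A step at $z$ changes $o_z$ by $2$, $0$ or $-2$. When a step raises $o_z$ to $o$, multiply its weight by $\min\{o,\tau\}$. When a step lowers $o_z$ from $o$, divide its weight by $\min\{o,\tau\}$. These factors cancel along a remaining walk, because $o_z$ starts and ends at zero. Recall that $\Gamma_i\ge\Delta^2\ell=n\mu^2$ and $\tau\le6\Delta$. Up to the order of the two tuples, there are five kinds of step.
\begin{itemize}
\item \emph{Both are new.} The sum is at most $\sum_z(2\mu)^2(o_z+2)/(n\mu^2)\le4(2n+4h)/n\lesssim1$.
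\item \emph{One is new and one is old.} The old tuple has at most $4h$ choices and determines $z$. The sum is $O(h\mu\Delta/(\Delta^2\ell))=O(\sqrt y\log(1/y))$.
\item \emph{One is closed and one is reopened.} By \eqref{eq:close} and the truncation, there are at most $(10\ell+2\xi_i)\tau$ choices. The sum is at most $10\tau/\Delta\lesssim1$.
\item \emph{Both are closed.} The first has at most $10\ell+2\xi_i$ choices, and the second then has at most $\min\{o_z,\tau\}$. The sum is at most $10$.
\item \emph{Both are reopened.} The number of choices is at most $\Gamma_i$, and also at most $4h\tau$. So the sum is at most $\min\{\tau,\,4h\tau^2/(\Delta^2\ell)\}$. If $\Delta y^{1/8}\le1$, then $\tau\le5$. Otherwise $\tau\le6\Delta y^{1/8}$, and the second bound is $O(y^{1/4}\log(1/y))$.
\end{itemize}
Each sum is $O(1)$, which completes the proof.
\end{proof}

\subsubsection{Certifying Tensor Evaluation on Blocks}

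A \emph{$\delta$-partition} of $[n]$ is a partition into parts of size between $\delta n/2$ and $2\delta n$. Given such a partition, vectors $u_1,\dots,u_t\in\{\pm1\}^n$ and a set $I\subseteq[t]$, put
\[
\Psi_I=\sum_Cb_C\,\one\{\text{all }C_a\text{ with }a\in I\text{ lie in one part}\}\prod_{a=1}^tu_a(C_a).
\]

\begin{proposition}\label{prop:blocks}
Let $\gamma=1/(16k)$ and $\delta_0=\max\{y,1/\Delta\}^\gamma$. In time $n^{O(\ell)}$ one can certify the following, for all $u_1,\dots,u_t$, all $\delta\in[\delta_0,1]$ and all $\delta$-partitions.
\begin{enumerate}
\item[(a)] $|\Psi_\emptyset|\lesssim M\Delta^{-1/2}$.
\item[(b)] $|\Psi_I|\lesssim\delta^{1/2}M\Delta^{-1/2}$ if $|I|=3$.
\item[(c)] $|\Psi_I|\lesssim\delta^{1/4}M\Delta^{-1/2}$ if $|I|=2$, $t\ge3$ and $\ell=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
The algorithm runs on every permutation of the positions, so we may place $I$ where we like. For (a) we use the partition with one part and $\delta=1$.

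Fix a part $W$. For $a\le2r$, let $W_a=W$ if $a\in I$ and $W_a=[n]$ otherwise, and put $w_a=|W_a|\ge2\ell$. Let $v_W$ be the unit vector on rows that is proportional to $\prod_a\prod_{i\in S_a}u_a(i)\one\{i\in W_a\}$. Define $v'_W$ on columns by the same formula. Counting the choices of $S_a\cap T_a$ gives
\begin{equation}\label{eq:kappa}
v_W^\top A_Cv_W'=\kappa_W\prod_{a\le2r}u_a(C_a)\one\{C_a\in W_a\},\qquad
\kappa_W=\prod_{a\le2r}\frac{\sqrt{\ell(w_a-\ell+1)}}{w_a}\asymp y^r\delta^{-g/2},
\end{equation}
where $g=|I\cap[2r]|$. The squared entries of $v_W$ form the uniform distribution on rows with $S_a\subseteq W_a$ for all $a$, and similarly for $v_W'$. We will use that $(n/M)^{1/4}\le\Delta^{-1/4}\le\delta^2$.

\emph{Even $t$.} Take $I=\{1,2,r+1\}$ in (b) and $I=\{1,2\}$ in (c); in both cases $r\ge2$. By \eqref{eq:kappa}, $\Psi_I=\sum_W\kappa_W^{-1}v_W^\top Hv'_W$. At most two of $W_1,\dots,W_r$ differ from $[n]$, so Lemma~\ref{lem:counts}(i) gives
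\[
\|v_W\|_\Gamma^2=\Delta\ell+\sum_C\prod_{a\le r}\frac{\ell}{w_a}\one\{C_a\in W_a\}\lesssim\Delta\ell=My^r .
\]
The same holds for $v'_W$. By Theorem~\ref{thm:norm}, each part contributes $O(\delta^{g/2}M\Delta^{-1/2})$. There are at most $2/\delta$ parts, which proves (a) and (b).

In (c) we have $\ell=1$, so $v'_W$ does not depend on $W$. The vectors $v_W$ have disjoint supports. Applying the norm bound once, to $\sum_W\kappa_W^{-1}v_W$, replaces the number of parts by its square root. This gives $O(\delta^{1/2}M\Delta^{-1/2})$.

\emph{Odd $t$.} Now (a) is the one-part case of (b). Take $I=\{1,r+1,t\}$ in (b) and $I=\{1,t\}$ in (c). By \eqref{eq:kappa},
\[
\Psi_I=\sum_W\sum_{z\in W}u_t(z)\,\kappa_W^{-1}\sum_{C:\,C_t=z}b_C\,v_W^\top A_Cv_W'.
\]
Let $\tilde\Psi_I$ be the same expression with $\tilde A_C$ in place of $A_C$. Apply Cauchy--Schwarz over the $n$ pairs $(W,z)$, extend the sum to all $z\in[n]$, and expand the squares. Since $|v_W^\top\tilde A_Cv'_W|\le\kappa_W\one\{C_1\in W\}$, the terms with $C=C'$ sum to at most $|\sH|$. Hence
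\begin{equation}\label{eq:cs}
\tilde\Psi_I^2\le n|\sH|+n\sum_W\kappa_W^{-2}(v_W\otimes v_W)^\top H(v'_W\otimes v'_W).
\end{equation}
The first term is $O(nM)$, and $nM\le y^{1/2}M^2/\Delta\le\delta M^2/\Delta$.

Let $G$ be the count matrix for the positions $t$ and $1$. Since $M/n\ge y^{-1/2}\to\infty$, Lemma~\ref{lem:counts}(iii) gives
\[
\|v_W\otimes v_W\|_\Gamma^2=\Delta^2\ell+(y^rn/|W|)^2\|G\one_W\|^2\lesssim\Delta^2\ell=y^{2r}M^2/n .
\]
The same bound holds for $v'_W$. By Theorem~\ref{thm:norm}, each part contributes $O(\delta^gM^2/\Delta)$ to \eqref{eq:cs}. In (b), $g=2$ and the total is $O(\delta M^2/\Delta)$. In (c), $g=1$, the vector $v'_W$ does not depend on $W$, and the vectors $v_W\otimes v_W$ have disjoint supports. As before, the total is then $O(\delta^{1/2}M^2/\Delta)$. Thus $\tilde\Psi_I$ obeys the claimed bounds.

\emph{The truncation error.} Let $\theta=2y/\delta_0$, so that $\theta\ge\ell/w_a$. For $C\in\sH$, consider the tuples of sets $U=(U_1,\dots,U_r)$ with $|U_a|\le\ell$ that contain, position by position, the first $r$ entries of $C$ and of at least $\tau$ other clauses with the same $t$-th entry. Let $\mathcal U_C$ be the family of minimal such tuples, and set
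\[
\Xi=\sum_C\sum_{U\in\mathcal U_C}\theta^{|U_1|+\dots+|U_r|}.
\]
Define $\Xi'$ in the same way from the positions $r+1,\dots,2r$. Both can be computed in time $n^{O(\ell)}$.

If $C$ is available at a row $S$ and $\deg_{C_t}(S)>\tau$, then $S$ contains a member of $\mathcal U_C$. So $\Xi$ bounds the expected number of such $C$ for a uniform row in the support of $v_W$, and $\Xi'$ does the same for columns. The supports of $v_W$ and $v'_W$ have sizes within a factor $2/\delta$ of each other. Summing over the zeroed entries,
\[
|\Psi_I-\tilde\Psi_I|\lesssim\sum_W\kappa_W^{-1}\delta^{-1/2}(\Xi+\Xi')\lesssim\delta^{-3/2}y^{-r}(\Xi+\Xi').
\]

Each member of $\mathcal U_C$ consists of the entries of $C$ and of some $\tau$ other clauses. To bound $\EE\Xi$, sum over these clauses one at a time. In each of the first $r$ positions, a further clause either repeats one of at most $\ell$ values or takes a fresh value at a cost of $\theta$. It therefore contributes a factor of at most
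\[
\mu':=qn^{k-r-1}(\ell+n\theta)^r\le\mu(4/\delta_0)^r\lesssim\Delta y^{7/16}.
\]
For large $n$ we have $e\mu'/\tau\le y^{1/4}$. Also $y^{\tau/4}\le y\exp(-\Delta y^{1/8})\le y^{7/8}/\Delta$. Hence
\[
\EE\Xi\le M\theta^r\,\frac{(\mu')^\tau}{\tau!}\lesssim My^{r-1/16}y^{\tau/4}\le My^{r+13/16}/\Delta .
\]
So w.h.p.\ $\Xi+\Xi'\le My^{r+1/2}/\Delta$, which the algorithm checks. The error is then $O(\delta^{-3/2}y^{1/2}M/\Delta)$, and this is $O(\delta^{1/2}M\Delta^{-1/2})$ because $y^{1/2}\le\delta^2$.
\end{proof}

\subsection{Dyadic Decomposition}

We now pass from sign vectors to orderings, and allow every level $1\le\ell\le n$.

\begin{proposition}\label{prop:monomial}
Let $E$ be a graph with $V(E)=[t]$. Define $\Delta$ by \eqref{eq:Delta}, and suppose $\Delta\ge2$. Put $R=2+\min\{\Delta,n/\ell,\ell\}$ if $t\ge3$, and $R=2+\min\{\Delta,n/\ell\}$ if $t=2$. In time $n^{O(\ell)}$ one can certify that
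\[
\max_x\Big|\sum_Cb_C\chi_E(x_C)\Big|\lesssim M\Delta^{-1/2}\log^{\nu(E)}R .
\]
\end{proposition}

\begin{proof}
Write $\beta=M\Delta^{-1/2}$, and note that $\beta\ge\sqrt{nM}$. We may assume that the entries of $x$ are $0,\frac1n,\dots,\frac{n-1}n$ in some order. A \emph{$j$-block} is the set of variables $u$ with a given value of $\lfloor2^jx_u\rfloor$. The $j$-blocks form a $2^{-j}$-partition if $2^j\le n$, and have at most one element if $2^j\ge n$.

Let $\sigma_j(u,v)=\sgn(x_v-x_u)$ if $u$ and $v$ share a $(j-1)$-block but not a $j$-block, and $\sigma_j(u,v)=0$ otherwise. Let $\psi_j(u)=(-1)^{\lfloor2^jx_u\rfloor}$, and let $\omega$ assign an independent random sign to each $(j-1)$-block. Then
\begin{equation}\label{eq:sigma}
\sigma_j(u,v)=\tfrac12\,\EE_\omega\big[\omega(u)\omega(v)(\psi_j(u)-\psi_j(v))\big].
\end{equation}
Put $J=\lceil\log_2\min\{\Delta,n\}\rceil$. For $\bj\in[J]^E$ with largest entry $|\bj|$, define the \emph{piece}
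\[
F_{\bj}(x)=\sum_Cb_C\prod_{e=\{a,a'\}\in E,\ a<a'}\sigma_{j_e}(C_a,C_{a'}).
\]
By \eqref{eq:sigma}, the product is a convex combination of products $\prod_{a\le t}u_a(C_a)$ with $u_a\in\{\pm1\}^n$. The sum of all pieces equals $\sum_Cb_C\chi_E(x_C)$, except for the terms in which some edge of $E$ has both variables in one $J$-block. There are no such terms if $2^J\ge n$. Otherwise Lemma~\ref{lem:counts}(ii) certifies that there are $O(M/\Delta+\sqrt{nM})=O(\beta)$ of them.

We record a bound for use with exhaustive search. W.h.p., for all $\bj$, all $x$ and all $Q_1,\dots,Q_t\subseteq[n]$, the part of $F_\bj(x)$ coming from clauses with $C_a\in Q_a$ for all $a\le t$ is at most
\begin{equation}\label{eq:true}
O\big(j2^{-j/2}\sqrt{nM}\big)\quad\text{in absolute value, where }j=|\bj|.
\end{equation}
Indeed, for fixed $\bj$ the coefficient of $b_C$ is one of at most $2^{(j+t)n}$ functions of $C$. Each is bounded by $1$ and is supported on at most $4\cdot2^{-j}n^k$ tuples. Bernstein's inequality and a union bound give $O(\sqrt{2^{-j}Mjn}+jn)$, except with probability $e^{-jn}$. This implies \eqref{eq:true} since $2^j\le2\Delta\le2M/n$.

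Let $A_0=16k/\gamma$ and $J_0=\min\{J,\lceil A_0\log_2R\rceil\}$. Call a piece \emph{coarse} if $|\bj|\le J_0$, and \emph{fine} otherwise.

\emph{Coarse pieces.} Suppose first that $y\le1/\sqrt{\log n}$, so that Proposition~\ref{prop:blocks} applies. Let $j^*$ be the maximum of $\min\{j_e,j_{e'}\}$ over pairs of distinct edges that share a vertex, and let $j^*=0$ if there is no such pair. The edges with $j_e>j^*$ form a matching. So the number of coarse pieces with a given $j^*$ is $O((j^*+1)^{|E|}J_0^{\nu(E)})$.

If $j^*=0$, then Proposition~\ref{prop:blocks}(a) bounds the piece by $O(\beta)$. If $j^*\ge1$, then there are three positions whose variables share a $(j^*-1)$-block in every nonzero term. They also share an $i$-block, where $i=\min\{j^*-1,\lfloor\log_2(1/\delta_0)\rfloor\}$. We insert the indicator of this event, which changes nothing, and then expand the product by \eqref{eq:sigma}. Since $\delta_0\lesssim R^{-\gamma}$, Proposition~\ref{prop:blocks}(b) bounds the piece by $O(\beta(2^{-j^*/2}+R^{-\gamma/2}))$. The coarse pieces therefore sum to
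\[
O\Big(\beta J_0^{\nu(E)}\sum_{j^*=0}^{J_0}(j^*+1)^{|E|}\big(2^{-j^*/2}+R^{-\gamma/2}\big)\Big)=O\big(\beta\log^{\nu(E)}R\big).
\]

Suppose instead that $y>1/\sqrt{\log n}$. A coarse piece depends only on the assignment of variables to $J_0$-blocks. There are at most $2^{J_0n}$ such assignments, and $J_0n\lesssim\ell y^{-1}\log(2+1/y)\lesssim\ell\log n$. So we can compute $\max_x|F_\bj(x)|$ exactly. By \eqref{eq:true}, these maxima sum to $O(\sqrt{nM})$.

\emph{Fine pieces.} These exist only if $R^{A_0}<\min\{\Delta,n\}$, and then $2^{J_0}\ge R^{A_0}$. In particular, the minimum defining $R$ is not attained by $\Delta$. Two cases remain.

Suppose $t\ge3$ and $R=2+\ell$. We apply Proposition~\ref{prop:blocks}(c) at level one. At that level $\Delta$ is replaced by $\Delta_1=\Delta\ell^{1-t/2}\ge\sqrt\Delta$, and $\delta_0$ by $\min\{\Delta_1,n\}^{-\gamma}\lesssim2^{-\gamma J/2}$. In a piece with $|\bj|=j$, some two positions share a $(j-1)$-block in every nonzero term. Inserting an indicator as above, with $\delta\lesssim2^{-\gamma j/2}$, bounds the piece by $O(2^{-\gamma j/8}M\Delta_1^{-1/2})$. As $M\Delta_1^{-1/2}\le R^k\beta$, the fine pieces sum to
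\[
O\Big(R^k\beta\sum_{j>J_0}j^{|E|}2^{-\gamma j/8}\Big)=O\big(R^k2^{-\gamma J_0/16}\beta\big)=O(\beta).
\]

Finally, suppose $R=2+n/\ell$. Split the $n$ ranks into at most $R$ intervals of length at most $\ell$. Split each piece into at most $R^t$ sums, according to the intervals that contain the ranks of $C_1,\dots,C_t$. Such a sum depends only on which variables receive at most $t\ell$ specified ranks. So its maximum absolute value can be computed in time $n^{O(\ell)}$. By \eqref{eq:true}, these maxima sum to
\[
O\Big(R^t\sqrt{nM}\sum_{j>J_0}j^{|E|+1}2^{-j/2}\Big)=O(\beta).\qedhere
\]
\end{proof}

\subsection{Finishing Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:signed}, and expand $P$ as in Definition~\ref{def:s}. W.h.p.\ $|\sI|\ge\om/2$. So it suffices to certify, for each signed instance and each monomial in the expansion, that $|\sum_Cb_C\chi_E(x_C)|$ is at most a small constant times $\eps M$. Write
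\[
M=\Delta\, n(n/\ell)^{d/2-1},\qquad\Delta=a\,\eps^{-2}L^{2s},\qquad\text{so that }a\gtrsim C_0 .
\]

If $|V(E)|=d$, then $\nu(E)\le s$. The parameter $R$ of Proposition~\ref{prop:monomial} satisfies $R\le2+aL^{2s}e^{2L}$, so $\log R\lesssim L\log a$. The certified bound is $O(\eps Ma^{-1/2}\log^sa)$.

If $2\le|V(E)|<d$, then the proposition applies with a value of $\Delta$ that is larger by a factor of at least $(n/\ell)^{1/2}$. The certified bound is $O(M\Delta^{-1/2}(\ell/n)^{1/4}\log^k(2+n/\ell))=O(\eps Ma^{-1/2})$.

If $E$ is empty, we compute $|\sum_Cb_C|$ directly. W.h.p.\ it is at most $\sqrt{nM}\lesssim\eps Ma^{-1/2}$.

All three bounds are small enough when $C_0$ is large.
\end{proof}

\section{Low Coordinate Degree Lower Bounds}

We first locate $s$ disjoint pairs of positions to which $P$ is sensitive at its top degree. We then plant a signal with $K$ frequencies on each pair. The frequencies add up to a factor $\log K$ in the value, but they hardly affect the advantage. The strategy of quiet planting follows \cite{BBKMW,Yu}. Constants in this section may depend on $\eta$.

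\subsection{A Basis for Ordering Predicates}\label{sec:basis}

A \emph{pattern} $\alpha$ is an ordered list $(B_1,c_1),\dots,(B_{|\alpha|},c_{|\alpha|})$, possibly empty. The $B_i$ are disjoint subsets of $[k]$ of size at least two, and each \emph{center} $c_i\in B_i$ is different from $a_i:=\min B_i$. Put $T_\alpha=\bigcup_iB_i$. The number of patterns has exponential generating function
\[
\frac{e^z}{1-\sum_{j\ge2}(j-1)z^j/j!}=\frac1{1-z},
\]
so there are $k!$ patterns. They correspond to Gessel's hook factorizations \cite{Ges}, and the functionals below are modeled on Specht's products of commutators \cite{Specht}. Define
\[
g_\alpha(x)=\one\{x_{c_1}<\dots<x_{c_{|\alpha|}}\}\prod_i\prod_{a\in B_i\setminus\{c_i\}}\one\{x_{c_i}<x_a\}.
\]
This function depends only on comparisons along a graph $E_\alpha$, which consists of a path on the centers and a star in each $B_i$. Every edge of $E_\alpha$ contains a center, so $\nu(E_\alpha)\le|\alpha|$.

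For $a\in B_i\setminus\{c_i\}$, let $j(a)$ be the rank of $a$ in that set, so that $j(a_i)=1$. Given signs $\omega_a$ for all these $a$, define $x^\omega\in\RR^k$ by
\[
x^\omega_{c_i}=2ki,\qquad x^\omega_a=2ki+\omega_aj(a)\ \ (a\in B_i\setminus\{c_i\}),\qquad x^\omega_a=-a\ \ (a\notin T_\alpha).
\]
Set $\Lambda_\alpha(g)=\sum_\omega(\prod_a\omega_a)\,g(x^\omega)$.

\begin{lemma}\label{lem:basis}
There is a pattern $\alpha$ with $|T_\alpha|=d$, $|\alpha|=s$ and $\Lambda_\alpha(P)\ne0$.
\end{lemma}

\begin{proof}
Suppose that $g$ depends only on comparisons along a graph $E$, and that $\Lambda_\alpha(g)\ne0$. Flipping $\omega_{a_i}$ changes only the comparison of $a_i$ with $c_i$. Flipping any $\omega_a$ changes only comparisons of $a$ with elements of its own set $B_i$. Hence
\begin{equation}\label{eq:nec}
E\text{ contains every edge }\{a_i,c_i\},\text{ and every element of }B_i\text{ has a neighbor in }B_i .
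\end{equation}
In particular, $T_\alpha\subseteq V(E)$ and $|\alpha|\le\nu(E)$.

So $\Lambda_\alpha(g_{\alpha'})\ne0$ implies $T_\alpha\subseteq T_{\alpha'}$ and $|\alpha|\le|\alpha'|$. Suppose both are equalities. Each edge $\{a_i,c_i\}$ contains a center of $\alpha'$, so each $B_i$ contains exactly one such center, and it is $a_i$ or $c_i$. A non-center has only its own center as a neighbor in $E_{\alpha'}$. By \eqref{eq:nec}, the two patterns therefore have the same sets. They have the same centers, because a center is never a minimum. The first factor of $g_{\alpha'}$ forces the same order. Thus $\alpha'=\alpha$. Also $\Lambda_\alpha(g_\alpha)=1$.

Order the patterns lexicographically by $(|T_\alpha|,|\alpha|)$. We have shown that the matrix $(\Lambda_\alpha(g_{\alpha'}))$ is unitriangular, so the $k!$ functions $g_\alpha$ form a basis. Expand $P$ in this basis, and take a maximal $\alpha$ with a nonzero coefficient. Then $\Lambda_\alpha(P)\ne0$. Applying \eqref{eq:nec} to the monomials of Definition~\ref{def:s} gives $(|T_\alpha|,|\alpha|)\le(d,s)$. Conversely, each $g_{\alpha'}$ is a combination of monomials of subgraphs of $E_{\alpha'}$. So the minimality of $d$ and $s$ gives $(|T_\alpha|,|\alpha|)\ge(d,s)$.
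\end{proof}

\subsection{Quiet Planting}

Fix $\alpha$ as in Lemma~\ref{lem:basis}. Latent variables are independent and uniform on $[0,3k^2)$. Write $I_j=[j,j+1)$. For $i\le s$, and for each of the $d-2s$ positions $a\in B_i\setminus\{a_i,c_i\}$, define
\[
w_i(z,z')=\one\{z,z'\in I_{2ki}\}\sum_{f=1}^K\sin(2\pi f(z'-z)),\qquad\phi_a=\one_{I_{2ki+j(a)}}-\one_{I_{2ki-j(a)}}.
\]
A sum of sines of this kind is used in \cite{CMM} to separate maximum acyclic subgraph from the cut norm. Our planted signal is
\[
\Phi(x_1,\dots,x_k)=\sgn(\Lambda_\alpha(P))\prod_{i\le s}w_i(x_{c_i},x_{a_i})\prod_a\phi_a(x_a).
\]
It satisfies $|\Phi|\le K^s$, and it has mean zero in each variable of $T_\alpha$. It is antisymmetric in $x_{c_1},x_{a_1}$, so its sum over the $k!$ permutations of its arguments is zero.

\begin{lemma}\label{lem:corr}
With $H_K=\sum_{f\le K}1/f$, we have $\EE[\Phi P]\asymp H_K^s$.
\end{lemma}

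\begin{proof}
Since $\int_0^1(1-z)\sin(2\pi fz)\,dz=1/(2\pi f)$, the integral of $w_i$ over $\{z'>z\}$ is $H_K/2\pi$. Its integral over $\{z'<z\}$ is $-H_K/2\pi$. Let $V(E)=T_\alpha$. On the support of $\Phi$ we have $\chi_E(x)=\chi_E(x^\omega)$, where $\omega_{a_i}=\sgn(x_{a_i}-x_{c_i})$ and $\omega_a=\phi_a(x_a)$ for the other $a$. Hence
\[
\EE[\Phi\chi_E]=\sgn(\Lambda_\alpha(P))\,(3k^2)^{-d}(H_K/2\pi)^s\Lambda_\alpha(\chi_E).
\]
Any other graph with $|V(E)|\le d$ misses a vertex of $T_\alpha$, and then both sides vanish. By linearity, the formula holds for $P$.
\end{proof}

\paragraph{Construction of the Quiet Planting.}
Put $\lambda=16\eps/\EE[\Phi P]\asymp\eps/H_K^s$. Since $K^s\le\eps^{-1/4}$, we have $|\lambda\Phi|\le1$ when $c$ is small. For $0\le\lambda'\le\lambda$, define $\PP_{\lambda'}$ as follows. Draw latent variables $x_1,\dots,x_n$. Select each $k$-set independently with probability $p$, and give a selected set the ordering $C$ with probability $(1+\lambda'\Phi(x_C))/k!$. We take $\PP=\PP_\lambda$.

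\begin{proposition}\label{prop:value}
Under $\PP_\lambda$ and under $\PP_{\lambda/4}$, we have $\val(\sI)>\avg(P)+\eps$ with probability $1-e^{-\Omega(\sqrt n)}$.
\end{proposition}

\begin{proof}
Let $\lambda'\in\{\lambda,\lambda/4\}$ and $Y=\sum_{C\in\sI}(P(x_C)-\avg(P)-\eps)$. Let $U(x)$ be the average of $\Phi(x_C)P(x_C)$ over all tuples with distinct entries. Then $\EE[Y\mid x]=\om(\lambda'U(x)-\eps)$.

We have $\EE U=\EE[\Phi P]\gtrsim1$, and changing one latent variable moves $U$ by $O(K^s/n)$. Also $K^{2s}\le n^{1/4}$, because $K\le n^{\eta/2}$. By McDiarmid's inequality, $U\ge\EE U/2$ except with probability $e^{-\Omega(n^{3/4})}$. In that case $\EE[Y\mid x]\ge\eps\om$. Bernstein's inequality then gives $Y>0$, except with probability $e^{-\Omega(\eps^2\om)}\le e^{-\Omega(\sqrt n)}$.
\end{proof}

\subsection{Bounding the Low Coordinate Degree Advantage}

Let $x,x'$ be independent copies of the latent vector. Since $\Phi$ depends only on the positions in $T_\alpha$, we may define
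\[
Z=\sum_{C\in[n]^{T_\alpha}}\Phi(x_C)\Phi(x'_C),
\]
where repeated entries are allowed.

\begin{lemma}\label{lem:moments}
For $1\le j\le D$, we have $(\EE|Z|^j)^{1/j}\lesssim(n(K^2+j))^{d/2}$.
\end{lemma}

\begin{proof}
The sum factors as $Z=\prod_iZ_i\prod_aY_a$, where
\[
Z_i=\sum_{u,v\in[n]}w_i(x_u,x_v)w_i(x'_u,x'_v),\qquad Y_a=\sum_{u\in[n]}\phi_a(x_u)\phi_a(x'_u).
\]
Each $Y_a$ is a sum of $n$ independent centered variables bounded by $1$, so its $L^{dj}$ norm is $O(\sqrt{nj})$.

Let $e_i(z)=\one\{z\in I_{2ki}\}(\cos2\pi fz,\sin2\pi fz)_{f\le K}\in\RR^{2K}$. Then $w_i(z,z')=e_i(z)^\top Oe_i(z')$ for an orthogonal matrix $O$. Therefore
\[
|Z_i|=|V_i^\top(O\otimes O)V_i|\le\|V_i\|^2,\qquad\text{where }V_i=\sum_ue_i(x_u)\otimes e_i(x'_u)\in\RR^{4K^2}.
\]
The summands of $V_i$ are independent and centered. They have norm at most $K$ and covariance at most the identity. Apply Bernstein's inequality over a $\frac12$-net of the unit sphere, of size at most $5^{4K^2}$. With probability at least $1-e^{-u}$, this gives $\|V_i\|\lesssim\sqrt{n(K^2+u)}+K(K^2+u)$.

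We have $K^2\le\min\{D,n/D\}$, so $K^2(K^2+dj)\lesssim n$. Hence the $L^{dj}$ norm of $\|V_i\|$ is $O(\sqrt{n(K^2+j)})$. Now apply H\"older's inequality to the $d$ factors of $\prod_i\|V_i\|^2\prod_a|Y_a|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
The claim about the value is Proposition~\ref{prop:value}. By Theorem~\ref{thm:lvm},
\[
\Adv_{\le D}(\PP,\QQ)^2=\sum_{|\mathcal T|\le D}\EE_{x,x'}\prod_{S\in\mathcal T}\Big(\frac{p\lambda^2}{k!}\sum_{C\text{ ordering of }S}\Phi(x_C)\Phi(x'_C)\Big).
\]
For any tuples $C^1,\dots,C^j\in[n]^k$, the quantity $\EE\prod_i\Phi(x_{C^i})\Phi(x'_{C^i})$ is a square. So we may enlarge the sum to all sequences of tuples, dividing by $j!$. With Lemma~\ref{lem:moments}, this gives
\[
\Adv_{\le D}(\PP,\QQ)^2\le\sum_{j=0}^D\frac1{j!}\Big(\frac{p\lambda^2n^{k-d}}{k!}\Big)^j\EE Z^j\le1+\sum_{j=1}^D\Big(\vartheta\,\frac{(K^2+j)^{d/2}}j\Big)^j,
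\]
where $\vartheta\lesssim\om\lambda^2n^{-d/2}$.

Let $L$ be the logarithm in $m^*(D,\eps)$. Then $H_K\gtrsim L$; for $d=2$ this uses $D\ge\sqrt n\ge n/D$. The assumption on $\om$ therefore gives $\vartheta\lesssim cD^{1-d/2}$.

If $d\ge3$, then $K^d\le D^{1/2}\le D^{d/2-1}$, so $(K^2+j)^{d/2}/j\lesssim D^{d/2-1}$ for $1\le j\le D$. For small $c$, the $j$-th term is at most $2^{-j}$. If $d=2$, the $j$-th term is $\vartheta^j(1+K^2/j)^j\le2^{-j}e^{K^2}$. Summing over $j$ proves both bounds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

Hiding one planted instance among many null instances is the device behind Li's algorithmic contiguity \cite{Li1,Li2}. To use it, we must make the failure probability of the refutation algorithm much smaller than $1/N$. We do this with noise.

\begin{proof}
The likelihood ratio of $\PP'$ is the average of the likelihood ratios of the $N$ instances. Their nonconstant low-degree parts are orthogonal. Hence
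\[
\Adv_{\le D}(\PP',\QQ^{\otimes N})^2=1+\frac{\Adv_{\le D}(\PP,\QQ)^2-1}N\le1+\frac2n .
\]

A \emph{noisy copy} of an instance resamples each $k$-set from the null distribution with probability $3/4$. The test runs the refutation algorithm on $N^9$ independent noisy copies of each instance. It reports ``planted'' if, for some instance, none of the copies is accepted.

Under $\PP'$, each noisy copy of the planted instance has law $\PP_{\lambda/4}$. By Proposition~\ref{prop:value}, the probability that some such copy is accepted is at most $N^9e^{-\Omega(\sqrt n)}$. This is $o(1)$, since $K^2\le n^{1/4}$.

Under the null, let $B$ be the set of instances that the algorithm accepts with probability at least $1/2$. Then $\QQ(B)\ge1/2$. Let $A$ be the set of instances whose noisy copy lies in $B$ with probability less than $N^{-8}$. Theorem~\ref{thm:rhc} with $\zeta=N^{-2}$ shows that $\QQ(A)<N^{-2}$. For an instance outside $A$, all $N^9$ copies are rejected with probability at most $e^{-N/2}$. So the test errs with probability at most $N(N^{-2}+e^{-N/2})=o(1)$.
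\end{proof}

\end{document}
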